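\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\ho}{\widetilde H}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}

\begin{document}
\title[Powers of Monomial Ideals and Nerves with Tolerance]{Regularity of Powers of Monomial Ideals and Nerves with Tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the regularity of every power of a monomial ideal in terms of the exponent and the regularity of the ideal, independently of the number of variables. For ideals of regularity $r$, the largest regularity of an $s$th power, ordinary or symbolic, has order $s^{r-1}$. The largest regularity of a square is exponential in $r$. No bound of this kind exists for binomial ideals. As an application, we prove the Kim--Lew conjecture on tolerance complexes of $\ell$-Leray complexes up to a factor that depends only on $\ell$.
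\end{abstract}

\maketitle

\section{Introduction}

Castelnuovo--Mumford regularity can be read off from the homology of nerves. Dao, Doolittle, Duna, Goeckner, Holmes and Lyle \cite{DDD} computed the depth of a Stanley--Reisner ring from the higher nerves of its complex. For a monomial ideal $I$ with minimal generators $f_1,\dots,f_m$, they deduced that
\[
\reg I=\sup\{j-i : \ho_i(L_j(I))\neq 0\},\qquad
L_j(I)=\{F\subseteq[m] : \deg\lcm_{a\in F}f_a\le j\}.
\]
A bound on $\reg I$ is thus a vanishing theorem for a family of nerves. We ask how much of this vanishing is inherited by the powers of $I$.

\begin{defn}
Fix a field. Let $P(r,s)$ be the supremum of $\reg I^s$ over all monomial ideals $I$ with $\reg I\le r$, in any number of variables. Let $Q(r,s)$ be the supremum of $\reg I^{(s)}$ over the squarefree ideals among them.
\end{defn}

For a fixed ideal, $\reg I^s$ is eventually a linear function of $s$ \cite{CHT,Ko}, but this gives no bound in terms of $\reg I$. The natural guess $\reg I^s\le s\reg I$ holds when the quotient has dimension at most one \cite{Ch}. It fails for monomial ideals by examples of Terai and Sturmfels \cite{St}, and Conca \cite{Co} found further jumps. The general upper bounds for monomial ideals, such as those of \cite{HT}, grow with the number of variables or of generators. Much more is known in degree two; see \cite{HHZ,BN} and the recent papers \cite{CRS,DM}. For $r\geq 3$ we know of no earlier proof that $P(r,2)$ is finite.

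We show that $P$ and $Q$ are always finite, and we find their order of growth.

\begin{theorem}[Main Theorem]\label{mainthm}
Let $d,s\ge2$. Let $I$ be a nonzero proper monomial ideal generated in degrees at most $d$, and put $r=\reg I$. In the statements about $I^{(s)}$, assume that $I$ is squarefree.
\begin{enumerate}
\item Both $\reg I^s$ and $\reg I^{(s)}$ are at most $(r+1)\bigl(d^2(s-1)\bigr)^{d-1}$ (see Theorem \ref{upper1}).
\item $\reg I^s\le 3rd^2s^2(3s)^{2d}$ and $\reg I^{(s)}\le r\binom{d+s-1}{d}$ (see Theorem \ref{upper2}).
\end{enumerate}
In the other direction:
\begin{enumerate}
\setcounter{enumi}{2}
\item For all $r,s\geq 2$,
\[
P(r,s)>\Bigl\lfloor\frac{s}{2r-2}\Bigr\rfloor^{r-1},\qquad
P(r,2)>\frac12\binom{2r-2}{r-1},\qquad
Q(r,s)>\binom{r+s-2}{r-1},
\]
and ideals with linear resolutions witness these inequalities (see Propositions \ref{lowpower}, \ref{lowsquare} and \ref{lowsymb}).
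\item There are ideals generated by cubic monomials and binomials, with linear resolutions, whose squares have arbitrarily large regularity (see Proposition \ref{binomial}).
\end{enumerate}
\end{theorem}

An ideal of regularity $r$ is generated in degrees at most $r$. Therefore, for each fixed $r\ge2$,
\[
P(r,s)=\Theta(s^{r-1})\qquad\text{and}\qquad Q(r,s)=\Theta(s^{r-1}),
\]
while $P(r,2)=2^{\Theta(r)}$. Part (4) shows that the monomial hypothesis cannot be dropped. The following example illustrates how large a square can be.

\begin{example}
The ideal
\[
I=x_1(y_1y_2,\,y_3y_4)+x_2(y_1y_3,\,y_2y_4)+x_3(y_1y_4,\,y_2y_3)+(y_1,y_2,y_3,y_4)^3
\]
has regularity $3$. The monomial $x_1x_2x_3y_1y_2y_3y_4$ lies in the socle modulo $I^2$, so $\reg I^2\ge8$. Table \ref{tab} records what the same construction gives in higher degrees (Proposition \ref{lowsquare}).
\begin{table}[h]
\[
\begin{array}{|c|c|c|c|c|c|}\hline
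\reg I&3&4&5&6&7\\ \hline
2\reg I&6&8&10&12&14\\ \hline
\text{lower bound for }\reg I^2&8&17&44&137&475\\ \hline
\end{array}
\]
\caption{Squares of monomial ideals with linear resolutions}\label{tab}
\end{table}
\end{example}

The Main Theorem has consequences for nerves. Suppose that we ask of a family of sets only that all but $t$ of them have a common point \cite{MO}. The nerve $K$ is then replaced by its tolerance complex $\T_t(K)$. Kim and Lew \cite{KL} conjectured that if $K$ is $\ell$-Leray, then $\T_t(K)$ is $(\eta(\ell+1,t+1)-1)$-Leray, where $\eta$ is the Erd\H{o}s--Gallai number. Under the stronger hypothesis that $K$ is $\ell$-collapsible, they proved a bound that is exponential in $t$ for $\ell\ge2$. Selvaraja \cite{Se} related the problem to squarefree symbolic powers and verified the conjecture for flag complexes when $t\le3$. Theorem \ref{tolerance} gives the bound $O_\ell(t^\ell)$ for every $\ell$-Leray complex, and this order is best possible.

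\begin{remark}
We do not prove the exact constant conjectured by Kim and Lew. Nor do we determine the constants implicit in the estimates for $P$ and $Q$.
\end{remark}

The upper bounds come from one principle, Theorem \ref{price}: the regularity of a monomial ideal is at most the cost of certifying membership in it, when a query to an ideal $J$ costs $\reg J$. Its homological ingredient is the method of Kalai--Meshulam \cite{KM06} and Herzog \cite{He} for sums and intersections. Bounding homology by a decision procedure is also the theme of \cite{Fo}. Our query strategies adapt Abu-Khzam's kernels for hitting set and set packing \cite{AK1,AK2}, and the technique of representative and separating families \cite{FLPS}.

The paper is organized as follows. Section \ref{notation} fixes notation and defines the cost of certification. Section \ref{prep} proves that this cost bounds regularity. Section \ref{lemmata} collects combinatorial lemmata. Parts (1) and (2) of the Main Theorem are proved in Section \ref{powers}, and parts (3) and (4) in Section \ref{lower}. Section \ref{tol} treats tolerance complexes, with applications to a Helly-type theorem and to higher nerves.

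\section{Notation and Definitions}\label{notation}

Throughout, $k$ is an arbitrary field and $S=k[x_1,\dots,x_n]$. We set $\reg 0=-\infty$. The following standard facts are used without comment.
\begin{itemize}
\item If $M'\subseteq M$, then $\reg M\le\max\{\reg M',\reg M/M'\}$.
\item If $0\to G_p\to\dots\to G_0\to M\to0$ is exact, then $\reg M\le\max_i(\reg G_i-i)$.
\item If $S/J$ has a nonzero socle element of degree $j$, then $\reg J\ge j+1$.
\end{itemize}
For squarefree $I$, the symbolic power $I^{(s)}$ is the intersection of the $s$th powers of the minimal primes of $I$.

Let $J$ be a monomial ideal and $m$ a monomial. Then $J_{\le m}$ is the ideal generated by the minimal generators of $J$ that divide $m$. For a set $X$ of variables, $J|_X$ is generated by the minimal generators that involve only $X$. It equals $J_{\le m}$ for a suitable $m$.

A \emph{monomial module} is a quotient $M=A/B$ of monomial ideals $B\subseteq A$. Its \emph{monomials} are those of $A\setminus B$. We put $M:m=(A:m)/(B:m)$, and we let $M\cap J$ be the submodule spanned by the monomials of $M$ that lie in $J$.

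\begin{defn}\label{game}
Let $L$ be a nonzero monomial ideal. The \emph{certification game} for $L$ has two players. The Answerer holds a monomial $u\in L$. The Questioner knows a divisor $c$ of $u$, and initially $c=1$.

A \emph{question} is a pair $(J,g)$, where $J$ is a nonzero proper monomial ideal and $g$ divides $c$. It asks whether $u/g\in J$, and its \emph{price} is $\reg J$. If the answer is no, $c$ is unchanged. If the answer is yes, the Answerer replaces $c$ by a monomial $c'$ of his choice such that $c\mid c'\mid u$ and $c'/g\in J$.

We say that $L$ is \emph{certifiable at price $\rho$} if the Questioner has a strategy that, for every $u\in L$ and all choices of the Answerer, stops with $c\in L$ after questions of total price at most $\rho$.
\end{defn}

To describe strategies we treat a monomial as a set, as in polarization. The \emph{tokens} of $u=\prod x_i^{a_i}$ form the set
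\[
[u]=\{(i,j):1\le i\le n,\ 1\le j\le a_i\}.
\]
The token $(i,j)$ \emph{belongs to} $x_i$. For a finite set $A$ of tokens, put $x_A=\prod_{(i,j)\in A}x_i$.

\begin{defn}
Fix a nonzero proper monomial ideal $I$. The hypergraph $H(u)$ has vertex set $[u]$, and its edges are the sets $E$ such that $x_E$ is a minimal generator of $I$. A \emph{transversal} is a set of tokens that meets every edge.
\end{defn}

A set $A\subseteq[u]$ contains an edge exactly when $x_A\in I$. If $c\mid u$, then $H(c)$ is the subhypergraph of $H(u)$ induced on $[c]$.

To \emph{probe} a set $D\subseteq[c]$ is to ask the question $(I,x_D)$, at price $\reg I$. The answer no means that $D$ is a transversal of $H(u)$. After the answer yes, the Questioner knows an edge of the new hypergraph $H(c)$ that is disjoint from $D$.

\section{Preparatory Results}\label{prep}

In this section we show that the price of certification bounds regularity. Let $J$ be a nonzero monomial ideal. Identify each free summand of its minimal multigraded resolution with a principal ideal. The resolution becomes an exact complex
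\begin{equation}\label{res}
\cdots\to\bigoplus_{\alpha\in\Lambda_1}(m_\alpha)\to\bigoplus_{\alpha\in\Lambda_0}(m_\alpha)\to J\to0
\end{equation}
in which each nonzero component is a scalar multiple of an inclusion. Every $m_\alpha$ lies in $J$, and $\deg m_\alpha-i\le\reg J$ for $\alpha\in\Lambda_i$. We call the component of a complex in one multidegree a \emph{strand}.

The first lemma is well known.

\begin{lem}\label{colon}
For every monomial $m$, we have $\reg(J:m)\le\reg J$ and $\reg J_{\le m}\le\reg J$.
\end{lem}

\begin{proof}
Replace each ideal in \eqref{res} by its colon with $m$. The new strand in degree $u$ is the old strand in degree $um$, so the new complex is exact. It is a free resolution of $J:m$, and no degree has increased.

For the second inequality, keep only the summands with $m_\alpha\mid m$, and replace $J$ by $J_{\le m}$. The new strand in degree $u$ is the old strand in degree $\gcd(u,m)$.
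\end{proof}

\begin{lem}\label{cap}
For every monomial module $M$ there is a monomial $m\in J$ such that
\[
\reg(M\cap J)\le\reg J+\reg(M:m).
\]
\end{lem}

\begin{proof}
In \eqref{res}, replace $(m_\alpha)$ by $M\cap(m_\alpha)$ and $J$ by $M\cap J$, keeping the scalars. The strand in degree $u$ is unchanged if $u$ is a monomial of $M$, and it is zero otherwise. So the new complex is exact. Multiplication by $m_\alpha$ identifies $(M:m_\alpha)(-\deg m_\alpha)$ with $M\cap(m_\alpha)$. Hence
\[
\reg(M\cap J)\le\max_{i,\ \alpha\in\Lambda_i}\bigl(\deg m_\alpha-i+\reg(M:m_\alpha)\bigr).\qedhere
\]
\end{proof}

\begin{cor}[Kalai--Meshulam \cite{KM06}, Herzog \cite{He}]\label{sum}
If $J_1,\dots,J_p$ are nonzero proper monomial ideals, then
$\reg S/(J_1+\dots+J_p)\le\sum_i\reg S/J_i$.
\end{cor}

\begin{proof}
It suffices to treat $p=2$. Lemmas \ref{cap} and \ref{colon} give $\reg(J_1\cap J_2)\le\reg J_1+\reg J_2$. The exact sequence $0\to J_1\cap J_2\to J_1\oplus J_2\to J_1+J_2\to0$ then gives $\reg(J_1+J_2)\le\reg J_1+\reg J_2-1$.
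\end{proof}

\begin{theorem}\label{price}
If $L$ is certifiable at price $\rho$, then $\reg L\le\rho$.
\end{theorem}

\begin{proof}
We answer the questions of the strategy without fixing $u$ in advance. Along with $c$ we maintain a monomial ideal $N$, such that a monomial $cw$ is consistent with all previous answers exactly when $w\notin N$. Put
\[
M=\bigl((L:c)+N\bigr)/N.
\]
The monomials of $M$ are the $w$ for which $cw$ lies in $L$ and is consistent with the answers. Initially $c=1$, $N=0$ and $M=L$. We will keep $M\neq0$, and we will keep
\begin{equation}\label{inv}
\reg L\le\reg M+(\text{total price of the questions answered yes}).
\end{equation}

Suppose that $(J,g)$ is asked, and let $J'=J:(c/g)$. For $u=cw$ the question asks whether $w\in J'$. By Lemma \ref{colon}, $\reg J'\le\reg J$. At least one of $M/(M\cap J')$ and $M\cap J'$ has regularity at least $\reg M$.

If the first does, we answer no and replace $N$ by $N+J'$. The new module is $M/(M\cap J')$.

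Otherwise, Lemma \ref{cap} provides $m\in J'$ with $\reg M\le\reg J+\reg(M:m)$. We answer yes, and we replace $c$ by $cm$ and $N$ by $N:m$. The new module is $M:m$.

In both cases the new module is nonzero and \eqref{inv} persists. Since $M\neq0$, at every stage the answers given are legal for some $u\in L$. So the total price never exceeds $\rho$. Each price is at least $1$, so the strategy stops, and it stops with $c\in L$. At that point $M=S/N$.

The ideal $N$ is a sum with one term for each question $(J,g)$ answered no, and that term is a colon of $J$ by a monomial. The terms are proper ideals because $M\ne0$. By Lemma \ref{colon} and Corollary \ref{sum}, $\reg S/N$ is at most the total price of the questions answered no. Together with \eqref{inv}, this gives $\reg L\le\rho$.
\end{proof}

\section{Lemmata}\label{lemmata}

We now gather the combinatorial facts needed to design strategies.

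\begin{lem}\label{member}
A monomial $u$ lies in $I^s$ if and only if $H(u)$ has $s$ pairwise disjoint edges. If $I$ is squarefree, then $u$ lies in $I^{(s)}$ if and only if $H(u)$ has no transversal of size less than $s$.
\end{lem}

\begin{proof}
The first statement is immediate. Suppose that $I$ is squarefree. If $u\notin\mathfrak p^s$ for a minimal prime $\mathfrak p$, then the tokens of $u$ belonging to variables of $\mathfrak p$ form a transversal of size less than $s$.

Conversely, let $X$ be a transversal with $|X|<s$. Let $\mathfrak q$ be generated by the variables that have no token in $[u]\setminus X$. A minimal generator of $I$ outside $\mathfrak q$ would give an edge disjoint from $X$, so $I\subseteq\mathfrak q$. Thus $\mathfrak q$ contains a minimal prime $\mathfrak p$ of $I$. Since $u\notin\mathfrak q^s$, we have $u\notin\mathfrak p^s$.
\end{proof}

\begin{lem}\label{crown}
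Let $\Gamma$ be a finite bipartite graph with sides $\A$ and $V$. Let $T\subseteq V$ be maximal among the sets that can be matched into $\A$. Then there are subsets $\A'\subseteq\A$ and $T'\subseteq T$, and an injection $\mu:\A'\to T\setminus T'$, such that $\mu(A)$ is adjacent to $A$ for all $A\in\A'$ and every edge of $\Gamma$ meets $\A'\cup T'$.
\end{lem}

\begin{proof}
Fix a matching of $T$ into $\A$. An augmenting path would enlarge $T$, so this matching is maximum. By K\H{o}nig's theorem, $\Gamma$ has a vertex cover $\A'\cup T'$ consisting of exactly one end of each matching edge. Let $\mu(A)$ be the partner of $A$.
\end{proof}

The next result is the skew form of Bollob\'as's set-pair inequality.

\begin{theorem}[Frankl \cite{Fr}, Kalai \cite{Ka}]\label{skew}
Let $E_1,\dots,E_N$ be sets of size at most $a$, and let $Y_1,\dots,Y_N$ be sets of size at most $b$. Suppose that $E_i\cap Y_i=\varnothing$ for all $i$, and that $E_i\cap Y_j\ne\varnothing$ for $i<j$. Then $N\le\binom{a+b}{a}$.
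\end{theorem}

\begin{lem}\label{separate}
Let $C$ be a finite set and let $d,s\ge2$. There is a family $\D$ of at most $1+ds(3s)^d\ln(|C|+1)$ subsets of $C$ with the following property. Whenever $Y,A\subseteq C$ are disjoint, $|Y|\le d(s-1)$ and $|A|\le d$, some $D\in\D$ contains $Y$ and is disjoint from $A$.
\end{lem}

\begin{proof}
Form a random set by including each element of $C$ independently with probability $1-1/s$. It serves a given pair $(Y,A)$ with probability at least $(1-1/s)^{d(s-1)}s^{-d}\ge(3s)^{-d}$. There are at most $(|C|+1)^{ds}$ pairs. If we choose $N>ds(3s)^d\ln(|C|+1)$ sets independently, the expected number of pairs that are not served is less than $1$.
\end{proof}

\section{Regularity of powers}\label{powers}

In this section $d,s\ge2$, the ideal $I$ is a nonzero proper monomial ideal generated in degrees at most $d$, and $r=\reg I$. Every edge of $H(u)$ is nonempty and has at most $d$ tokens.

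\begin{theorem}\label{upper1}
We have $\reg I^s\le(r+1)\bigl(d^2(s-1)\bigr)^{d-1}$. If $I$ is squarefree, the same bound holds for $\reg I^{(s)}$.
\end{theorem}

\begin{proof}
Put $q=d(s-1)+1$ and $b=d(q-1)=d^2(s-1)$. We give a single strategy, in two phases, that certifies both ideals.

\emph{Phase 1.} To \emph{examine} a set $A\subseteq[c]$, the Questioner builds sets $B_1,B_2,\dots$ as follows. Having found $B_1,\dots,B_j$, with $0\le j<q$, she probes their union. If the answer is yes, she obtains an edge $E_{j+1}$ disjoint from that union and sets $B_{j+1}=E_{j+1}\setminus A$. The $B_j$ are pairwise disjoint, possibly empty, and $A\cup B_j$ contains the edge $E_j$.

If she obtains $q$ such sets, we call $A$ \emph{full}. Otherwise some probe is answered no. The probed set $D_A$ is then a transversal of $H(u)$ that is disjoint from $A$, and $|D_A|\le b$. In this case the \emph{children} of $A$ are the sets $A\cup\{v\}$ with $v\in D_A$.

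Starting from $\varnothing$, she examines, once each, all sets of size at most $d-2$ that arise in this way. Let $\A$ be the family of children of size $d-1$. At most $b^j$ sets of size $j$ arise, so $|\A|\le b^{d-1}$. Let $C$ be the set $[c]$ at the end of this phase. It contains all the sets and edges constructed so far.

Every edge $E$ of $H(u)$ contains a full set or a member of $\A$. Indeed, $E$ contains $\varnothing$. If $E$ contains an examined set $A$ that is not full, then $E$ meets $D_A$, and so it contains a child of $A$.

\emph{Phase 2.} Let $\Gamma$ be the bipartite graph between $\A$ and $[u]\setminus C$ in which $A$ is adjacent to $v$ when $x_{A\cup\{v\}}\in I$. The neighbors of a token depend only on its variable.

The Questioner maintains a set $T\subseteq[c]\setminus C$ that can be matched into $\A$, starting with $T=\varnothing$. Let $J_T$ be generated by the variables $x_i$ such that $T$ together with one new token belonging to $x_i$ can be matched into $\A$. She can compute $J_T$ without knowing $u$. If $J_T=0$, she stops. Otherwise she asks $(J_T,x_{C\cup T})$, at price $1$. After a no, she stops. After a yes, $[c]\setminus(C\cup T)$ contains a token belonging to a variable of $J_T$. She adds it to $T$ and repeats.

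Since $J_T=0$ when $|T|=|\A|$, this phase uses at most $|\A|$ questions. At its end, $T$ is maximal among the subsets of $[u]\setminus C$ that can be matched into $\A$.

\emph{The price.} We have $q\le\frac34b$ and $b\ge4$. So the total price is at most
\[
rq\sum_{j=0}^{d-2}b^j+b^{d-1}\le r\cdot\tfrac34b\cdot\tfrac43b^{d-2}+b^{d-1}=(r+1)b^{d-1}.
\]
By Theorem \ref{price}, it remains to show that the final monomial $c$ lies in $I^s$ if $u$ does, and in $I^{(s)}$ if $u$ does.

Take $\A'$, $T'$ and $\mu$ from Lemma \ref{crown}. We claim that every edge $E$ of $H(u)$ satisfies at least one of the following:
\begin{enumerate}
\item[(a)] $E$ contains a full set;
\item[(b)] $E$ contains a member of $\A'$;
\item[(c)] $E\subseteq C\cup T'$.
\end{enumerate}
If (a) and (b) fail, then $E$ contains some $A\in\A\setminus\A'$, and $E\setminus A$ has at most one token. If such a token lies outside $C$, then it is adjacent to $A$ in $\Gamma$, so it lies in $T'$. This proves the claim.

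\emph{Ordinary powers.} Suppose that $H(u)$ has $s$ pairwise disjoint edges. Assign to each of them one of the cases (a), (b), (c) that it satisfies. In case (a), replace the edge by a full set that it contains. In case (b), choose $A\in\A'$ inside the edge and replace the edge by $A\cup\{\mu(A)\}$. In case (c), keep the edge.

The sets $A$ chosen in case (b) are nonempty and disjoint, hence distinct. So the tokens $\mu(A)$ are distinct, and they lie outside $C\cup T'$. We therefore have $s$ pairwise disjoint subsets of $[c]$, each of size at most $d$. Those from cases (b) and (c) contain edges.

Now treat the full sets one at a time. Given a full set $A$ in our list, the other $s-1$ sets have at most $d(s-1)<q$ tokens in total. So they miss one of the sets $B_j$ found when $A$ was examined. Replace $A$ by the edge $E_j\subseteq A\cup B_j$. The sets remain disjoint and of size at most $d$. In the end we obtain $s$ pairwise disjoint edges of $H(c)$. By Lemma \ref{member}, $c\in I^s$.

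\emph{Symbolic powers.} Suppose that $c\notin I^{(s)}$. Then $H(c)$ has a transversal $X$ with $|X|<s\le q$. For every full set $A$, some $B_j$ misses $X$. As $X$ meets $E_j$, it meets $A$.

Form $X'$ from $X$ by replacing each token of the form $\mu(A)$ with a token of $A$. Then $|X'|<s$ and $X'\supseteq X\cap(C\cup T')$. Hence $X'$ meets every edge that satisfies (a) or (c). For $A\in\A'$, the set $A\cup\{\mu(A)\}$ contains an edge of $H(c)$, so it meets $X$. Hence $X'$ meets $A$, and so it meets every edge that satisfies (b). Thus $X'$ is a transversal of $H(u)$, and $u\notin I^{(s)}$.
\end{proof}

The next bounds are better when $d$ is large compared with $s$.

\begin{theorem}\label{upper2}
We have $\reg I^s\le3rd^2s^2(3s)^{2d}$. If $I$ is squarefree, then $\reg I^{(s)}\le r\binom{d+s-1}{d}$.
\end{theorem}

\begin{proof}
We begin with $I^{(s)}$. As long as $c\notin I^{(s)}$, the Questioner picks a transversal $Y_j$ of $H(c)$ with $|Y_j|\le s-1$ and probes it. Since $u\in I^{(s)}$, the answer is yes, and she obtains an edge $E_j$ disjoint from $Y_j$. Every later transversal meets $E_j$. By Theorem \ref{skew}, she asks at most $\binom{d+s-1}{d}$ questions. Now apply Theorem \ref{price}.

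For $I^s$, she keeps a list of edges of $H(c)$, initially empty, and stops when $s$ of them are pairwise disjoint. Let $C$ be the union of the listed edges. Call $Y\subseteq C$ a \emph{blocker} if $|Y|\le d(s-1)$ and $Y$ meets every listed edge.

Suppose that she has not stopped. We claim that some edge of $H(u)$ misses some blocker. Assume not, and take $s$ pairwise disjoint edges of $H(u)$. Let $E$ be one of them and let $Y$ be the union of the others. Since $E$ misses $Y\cap C$, this set is not a blocker. So some listed edge misses $Y$, and we may replace $E$ by it. Doing this $s$ times gives $s$ pairwise disjoint listed edges, a contradiction.

In each round she takes a family $\D$ for $C$ from Lemma \ref{separate}. She probes those members of $\D$ that contain a blocker, until an answer is yes. This must happen: if the edge $E$ misses the blocker $Y$, then some $D\in\D$ contains $Y$ and misses $E\cap C$, hence misses $E$. In round $j$ she adds the resulting edge $E_j$ to the list, and lets $Y_j$ be a blocker inside the last set probed.

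The pairs $(E_j,Y_j)$ satisfy the hypotheses of Theorem \ref{skew}. So there are at most $\binom{ds}{d}\le(3s)^d$ rounds, and $|C|\le d(3s)^d$ throughout. It follows that $\ln(|C|+1)\le\ln(2d)+d\ln(3s)\le2ds$. Each round therefore has at most $3d^2s^2(3s)^d$ questions, each of price $r$. Theorem \ref{price} gives the bound.
\end{proof}

Products of different ideals, studied in \cite{CH}, reduce to powers.

\begin{cor}
Let $I_1,\dots,I_s$ be nonzero proper monomial ideals, each of regularity at most $r$ and generated in degrees at most $d$. Then
\[
\reg(I_1\cdots I_s)\le(r+2)\bigl((d+1)^2(s-1)\bigr)^{d}.
\]
\end{cor}

\begin{proof}
In $S[z_1,\dots,z_s]$, let $J=\sum_iz_iI_i+(z_1,\dots,z_s)^2$. The quotient by $J$ is an extension of $S$ by $\bigoplus_i(S/I_i)(-1)$, so $\reg J\le r+1$. Moreover, $(J^s:z_1\cdots z_s)|_{\{x_1,\dots,x_n\}}$ is generated by $I_1\cdots I_s$. Apply Lemma \ref{colon} and Theorem \ref{upper1}.
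\end{proof}

\section{Linear resolutions with irregular powers}\label{lower}

Our examples force a linear resolution by including all monomials of a given degree in a subset of the variables. A similar device appears in Conca's examples \cite{Co}.

\begin{lem}\label{linear}
Let $S=k[X,Y]$, where $X$ and $Y$ are disjoint sets of variables. Let $h_1,\dots,h_p\in k[Y]$ be linearly independent forms of degree $e\ge1$, and let $v_1,\dots,v_p\in X$, with repetitions allowed. Then
\[
I=(Y)^{e+1}+(v_1h_1,\dots,v_ph_p)
\]
has regularity $e+1$, so its resolution is linear.
\end{lem}

\begin{proof}
Filter $S/I$ by the images of the powers of $(Y)$. For $i<e$, the $i$th quotient is a sum of copies of $k[X](-i)$. Extending $h_1,\dots,h_p$ to a basis of $k[Y]_e$ shows that the $e$th quotient is a sum of modules $k[X](-e)$ and $(k[X]/(v_j))(-e)$. The later quotients vanish. Hence $\reg S/I\le e$.
\end{proof}

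We call the variables in $Y$ the \emph{core} variables. Every generator of $I$ has core degree at least $e$. The next construction was suggested by the lower bounds for rainbow matchings in \cite{PSZ}.

\begin{prop}\label{lowpower}
For $r,s\ge2$ there is a monomial ideal $I$, generated in degree $r$ and with a linear resolution, such that $\reg I^s>\lfloor s/(2r-2)\rfloor^{r-1}$.
\end{prop}

\begin{proof}
Put $e=r-1$ and $t=\lfloor s/(2e)\rfloor$. If $e=1$ or $t=0$, then $I=(x_1^r)$ will do. So assume that $e\ge2$ and $t\ge1$.

The core variables are $y_0$, $w$, and $y_{ia},p_{ia},q_{ia},y'_{ia}$ for $i\in[e]$ and $a\in[t]$. The other variables are $z,z_0,z_1,\dots,z_e$, and $x_\alpha$ for $\alpha\in[t]^e$. Let $I$ be generated by $(Y)^{e+1}$ and the monomials
\[
z\,y_{ia}p_{ia}w^{e-2},\qquad z\,q_{ia}y'_{ia}w^{e-2},\qquad z_i\,p_{ia}q_{ia}w^{e-2},
\]
\[
x_\alpha\prod_{i=1}^ey_{i\alpha_i},\qquad x_\alpha\prod_{i=1}^ey'_{i\alpha_i},\qquad z_0y_0^e .
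\]
By Lemma \ref{linear}, $I$ has a linear resolution. Let $s_0=e(2t-1)+2$, so that $s_0\le s$, and put
\[
m=(z_0y_0^e)^{s-s_0}\,z^{2e(t-1)}\,z_1\cdots z_e\,w^{(e-2)e(2t-1)}\prod_{i,a}y_{ia}p_{ia}q_{ia}y'_{ia}.
\]
The core degree of $m$ is $e(s-s_0)+(e-2)e(2t-1)+4et=es$.

Let $v$ be a monomial in the $x_\alpha$, and suppose that a product of $s$ generators divides $mv$. Then each factor has core degree exactly $e$, and the core parts of the factors multiply to the core part of $m$.

Consider how $p_{ia}$ and $q_{ia}$ are covered. Either the factor $z_ip_{ia}q_{ia}w^{e-2}$ occurs, and we call $(i,a)$ \emph{selected}, or both $zy_{ia}p_{ia}w^{e-2}$ and $zq_{ia}y'_{ia}w^{e-2}$ occur. The exponent of $z_i$ in $m$ allows at most one selected pair for each $i$. The exponent of $z$ allows at most $e(t-1)$ pairs that are not selected. So there is exactly one selected pair $(i,\alpha_i)$ for each $i$.

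The variables $y_{i\alpha_i}$ and $y'_{i\alpha_i}$ remain to be covered. This forces both generators containing $x_\alpha$ to occur, where $\alpha=(\alpha_1,\dots,\alpha_e)$. Hence $x_\alpha^2$ divides $v$. Conversely, for each $\alpha$, the $s_0$ factors just described and $s-s_0$ copies of $z_0y_0^e$ have product $mx_\alpha^2$. Therefore
\[
(I^s:m)|_{\{x_\alpha\}}=(x_\alpha^2:\alpha\in[t]^e).
\]
This complete intersection has regularity $t^e+1$. Apply Lemma \ref{colon}.
\end{proof}

\begin{prop}\label{lowsquare}
For $r\ge2$ there is a monomial ideal $I$, generated in degree $r$ and with a linear resolution, such that $\reg I^2\ge\frac12\binom{2r-2}{r-1}+2r-1$.
\end{prop}

\begin{proof}
Put $e=r-1$ and take core variables $y_1,\dots,y_{2e}$. Write $y_A=\prod_{i\in A}y_i$. For each partition $\pi=\{A,B\}$ of $[2e]$ into two $e$-sets, take a variable $x_\pi$. Let $I$ be generated by $(Y)^{e+1}$ and all the monomials $x_\pi y_A$ and $x_\pi y_B$. Lemma \ref{linear} applies.

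Let $f=y_{[2e]}\prod_\pi x_\pi$. If a product of two generators divided $f$, their core parts would be complementary. They would then contain the same variable $x_\pi$, which is impossible. So $f\notin I^2$. On the other hand, $x_\pi f$ is divisible by $x_\pi y_A\cdot x_\pi y_B$, and $y_if$ is divisible by $x_\pi y_A\cdot y_iy_B$. So $f$ is a socle element of $S/I^2$, of degree $\frac12\binom{2e}{e}+2e$.
\end{proof}

For symbolic powers we complete a classical critical hypergraph (see \cite{GLT}) to an ideal with a linear resolution.

\begin{prop}\label{lowsymb}
For $r,s\ge2$ there is a squarefree monomial ideal $I$, generated in degree $r$ and with a linear resolution, such that $I^{(s)}$ has a squarefree minimal generator of degree $\binom{r+s-2}{r-1}+r+s-2$.
\end{prop}

\begin{proof}
Take variables $y_1,\dots,y_{r+s-2}$, and a variable $x_A$ for each $(r-1)$-subset $A$ of $[r+s-2]$. Start with the ideal of all squarefree monomials of degree $r$ in the $y_i$, which has a linear resolution. Adjoin the monomials $x_Ay_A$ one at a time. At each step the colon of the previous ideal by $x_Ay_A$ is $(y_i:i\notin A)$. So the resolution stays linear. Call the resulting ideal $I$.

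Let $u$ be the product of all the variables, and identify tokens with variables. In a transversal of $H(u)$, each $x_A$ can be replaced by some $y_i$ with $i\in A$. Any set of at most $s-1$ of the $y_i$ misses some edge $x_Ay_A$. Hence $u\in I^{(s)}$.

The set $\{y_i:i\notin A\}$ is a transversal of $H(u/x_A)$. Any $s-1$ of the $y_j$ with $j\ne i$ form a transversal of $H(u/y_i)$. These transversals have size $s-1$, so $u$ is a minimal generator of $I^{(s)}$.
\end{proof}

Finally, binomial generators are enough to destroy the upper bounds.

\begin{prop}\label{binomial}
Let $m\ge2$ and $S=k[x_1,\dots,x_m,z,y_0,\dots,y_m]$. The ideal
\[
I=(y_0,\dots,y_m)^3+(x_iy_0y_i:1\le i\le m)+(zy_0^2)+\bigl(z(y_i^2-y_1^2):2\le i\le m\bigr)
\]
has regularity $3$, and $\reg I^2\ge m+5$.
\end{prop}

\begin{proof}
The first claim is Lemma \ref{linear}. Let $J\subseteq S'=S/(z-1)$ be the image of $I$. The ideal $I^2$ is bigraded by the degree in $z$ and the degree in the other variables, so $z-1$ is a nonzerodivisor on $S/I^2$. Setting $z=1$ in the minimal bigraded resolution of $S/I^2$ therefore gives a graded free resolution of $S'/J^2$, in which no degree has increased. Thus $\reg J^2\le\reg I^2$.

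Let $f=x_1\cdots x_m\,y_0^2y_1^2$. For $0\le i\le m$ we have $y_if\in y_0^2(y_0,\dots,y_m)^3\subseteq J^2$. Since $y_0^2(y_i^2-y_1^2)\in J^2$, the element $x_if$ is congruent modulo $J^2$ to a multiple of $(x_iy_0y_i)^2$. So $x_if\in J^2$.

The ideal $J$ is homogeneous for the degree in each $x_i$, the degree in $y_0$, and the total degree in $y_1,\dots,y_m$. In the multidegree of $f$, the ideal $J^2$ is spanned by $x_1\cdots x_my_0^2$ times the quadrics $y_iy_j$ with $1\le i<j\le m$ and $y_i^2-y_1^2$ with $2\le i\le m$. These quadrics do not span $y_1^2$, so $f\notin J^2$. Hence $f$ is a socle element of $S'/J^2$, of degree $m+4$.
\end{proof}

\section{Tolerance complexes and higher nerves}\label{tol}

We close by translating our bounds back into statements about nerves. Let $K$ be a simplicial complex on $[n]$. It is \emph{$\ell$-Leray} if every induced subcomplex has vanishing reduced homology over $k$ in all degrees $\ge\ell$. By Hochster's formula, this is equivalent to $\reg I_K\le\ell+1$, where $I_K$ is the Stanley--Reisner ideal.

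\begin{defn}[\cite{KL}]
The \emph{$t$-tolerance complex} of $K$ is
\[
\T_t(K)=\{\sigma\cup\tau:\sigma\in K,\ \tau\subseteq[n],\ |\tau|\le t\}.
\]
\end{defn}

\begin{theorem}\label{tolerance}
Let $\ell,t\ge1$, and put
\[
N(\ell,t)=\min\Bigl\{(\ell+2)(\ell+1)^{2\ell}\,t^\ell,\ \ (\ell+t+1)\binom{\ell+t}{\ell}\Bigr\}.
\]
If $K$ is $\ell$-Leray, then $\T_t(K)$ is $(N(\ell,t)-1)$-Leray. There is an $\ell$-Leray complex $K$ for which $\T_t(K)$ is not $\binom{\ell+t}{\ell}$-Leray.
\end{theorem}

\begin{proof}
We may assume that $I=I_K$ is nonzero. A set $\sigma$ lies in $\T_t(K)$ exactly when some set of at most $t$ vertices meets every minimal nonface of $K$ inside $\sigma$. By Lemma \ref{member},
\[
I_{\T_t(K)}=\bigl(I^{(t+1)}\bigr)_{\le x_1\cdots x_n}.
\]
Hence $\reg I_{\T_t(K)}\le\reg I^{(t+1)}$ by Lemma \ref{colon}. Apply Theorems \ref{upper1} and \ref{upper2} with $d=\ell+1$, $r\le\ell+1$ and $s=t+1$, noting that $(\ell+1)\binom{\ell+t+1}{\ell+1}=(\ell+t+1)\binom{\ell+t}{\ell}$.

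For the last claim, take the complex of the ideal in Proposition \ref{lowsymb}. Its tolerance complex has a minimal nonface with $\binom{\ell+t}{\ell}+\ell+t$ vertices.
\end{proof}

\begin{remark}
The number $\eta(\ell+1,t+1)$ is the largest number of non-isolated vertices in an $(\ell+1)$-uniform hypergraph whose transversal number is $t+1$ and drops when any edge is deleted. The edges $x_Ay_A$ in Proposition \ref{lowsymb} show that $\eta(\ell+1,t+1)\ge\binom{\ell+t}{\ell}\ge t^\ell/\ell!$. So $N(\ell,t)$ is within a factor $(\ell+2)(\ell+1)^{2\ell}\ell!$ of the value conjectured by Kim and Lew, for all $t$. It is also within a factor $\ell+t+1$.
\end{remark}

A \emph{good cover} is a finite family of open sets whose nonempty intersections are all contractible. Kim and Lew obtained the next statement for convex sets, with the number of classes given by their bound.

\begin{cor}
Let a good cover in $\mathbb R^\ell$ be partitioned into $N(\ell,t)$ nonempty classes. Suppose that whenever one set is chosen from each class, all but at most $t$ of the chosen sets have a common point. Then in some class, all but at most $t$ of the sets have a common point.
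\end{cor}

\begin{proof}
Take $k=\mathbb Q$. By the Nerve Theorem, the nerve $K$ of the cover is $\ell$-Leray. The colorful Helly theorem of Kalai and Meshulam \cite{KM05} says that if the vertices of an $(N-1)$-Leray complex are partitioned into $N$ nonempty classes, and every choice of one vertex from each class is a face, then some class is a face. Apply it to $\T_t(K)$.
\end{proof}

Alexander duality turns Theorem \ref{tolerance} into a statement about depth. For a complex $\Delta$ on $[n]$, let
\[
\Delta_t=\{F: F\cup\tau\in\Delta\text{ for all }\tau\subseteq[n]\text{ with }|\tau|\le t\}.
\]
The $j$th higher nerve $N_j(\Delta)$ consists of the sets of facets of $\Delta$ that have at least $j$ common vertices. The main theorem of \cite{DDD} states that $\depth k[\Delta]=\inf\{i+j:\ho_i(N_j(\Delta))\ne0\}$.

\begin{cor}
Let $r\ge2$ and $t\ge1$, and suppose that $\Delta_t$ is not void. If $\depth k[\Delta]\ge n-r$, then
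\[
\depth k[\Delta_t]\ge n-N(r-1,t).
\]
In particular, $\ho_i(N_j(\Delta_t))=0$ whenever $i+j<n-N(r-1,t)$.
\end{cor}

\begin{proof}
We may assume that $\Delta$ is not the full simplex. The definitions give $(\Delta_t)^\vee=\T_t(\Delta^\vee)$, where $\vee$ denotes the Alexander dual. By \cite[Theorem 5.59]{MS} and the Auslander--Buchsbaum formula, $n-\depth k[\Delta]=\reg I_{\Delta^\vee}$, and likewise for $\Delta_t$. Now apply Theorem \ref{tolerance} to $\Delta^\vee$.
\end{proof}

\end{document}
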